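\documentclass[11pt]{amsart}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
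\newcommand{\cY}{\mathcal Y}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sm}{\mathrm{sm}}

\begin{document}

\title[Torsors over Jacobians of linear sections]{Brauer groups of projective varieties and torsors over Jacobians of their linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the torsors over the relative Jacobian of the smooth curve sections of a smooth projective variety $X$, with no condition imposed along the discriminant. Under a mild hypothesis on the embedding, they form an extension of $\Br(X)$ by a cyclic group, up to an explicit finite summand. We also prove the corresponding statement for the middle cohomology of linear sections of any odd dimension, with arbitrary coefficients. As a consequence, for very general K3 surfaces of degree at least four and very general cubic fourfolds, every torsor over the smooth locus of the associated Lagrangian fibration has a hyperk\"ahler compactification. The main step is a monodromy computation for pencils of sections with a fixed node.
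\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We work over $\mathbb C$ and identify the group of roots of unity with $\Q/\Z$.

\subsection{Overview and main results}
Let $X\subset\PP^N$ be a smooth, connected, non-degenerate projective variety of dimension $r\geq2$, and put $L=\cO_X(1)$. The linear subspaces of codimension $r-1$ which are transverse to $X$ form an open subset $B$ of a Grassmannian. They cut out a family of smooth curves $\cC\to B$, with relative Jacobian $\cJ=\Pic^0_{\cC/B}$. Following Hartlieb and Pi \cite{HP}, we call the group of all its torsors
\[
\Sha(\cJ)\coloneqq H^1_{\text{\'et}}(B,\cJ)
\]
the \emph{Tate--Shafarevich group}.

This definition imposes no condition along the discriminant $\Delta$, the complement of $B$. In this respect it differs from the classical one, which enters the comparison with Brauer groups due to Artin and Grothendieck \cite{Gro}. Over a one-dimensional base the difference is large, because logarithmic transformations create torsors with multiple fibers. Hartlieb and Pi proved that nevertheless $\Sha(\cJ)\simeq\Z/d\Z$ for the family of all smooth plane curves of degree $d\geq4$. Their proof uses the special geometry of Hilbert schemes of points of $\PP^2$. In this article we compute $\Sha(\cJ)$ for arbitrary $X$.

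There are two natural sources of torsors. First, let $H^2(X,\Q/\Z)_\pr$ and $\NS(X)_\pr$ be the groups of classes which vanish on a smooth curve section. An element $\alpha$ of the former is a gerbe, and the $\alpha$-twisted line bundles of degree zero on the curves form a torsor $\Pic^0_\alpha(\cC/B)$. Extending a definition of Huybrechts and Mattei \cite{HM1} for K3 surfaces, we put
\[
\Sha(X,L)\coloneqq H^2(X,\Q/\Z)_\pr\big/\big(\NS(X)_\pr\otimes\Q/\Z\big).
\]
If $e$ is the least positive degree $D\cdot L^{r-1}$ of a divisor class $D$, the Kummer sequence gives
\begin{equation}\label{eq:ext}
0\to\Z/e\Z\to\Sha(X,L)\to\Br(X)\to0 .
\end{equation}
Second, let $m$ be the degree of the divisor $\Delta$, that is, its class in the Picard group $\Z$ of the Grassmannian. Then $B$ has a cyclic \'etale cover of degree $m$. Letting $\Z/m\Z$ act on $\cJ$ through an $m$-torsion line bundle on $X$ turns this cover into a $\cJ$-torsor.

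Our first main result is that there are no other torsors.

\begin{thm}\label{thm:main}
Let $S$ be a general linear section of $X$ of dimension two, so that $S=X$ if $r=2$. Assume that
\begin{enumerate}
\item[(a)] the non-integral hyperplane sections of $S$ have codimension at least $3$ among all hyperplane sections of $S$;
\item[(b)] either $N-r\geq3$, or $N-r=2$ and $c_1(L)$ is primitive in $H^2(X,\Z)/\mathrm{torsion}$.
\end{enumerate}
Then
\[
\Sha(\cJ)\simeq\Sha(X,L)\oplus\Pic(X)[m],
\]
and the subgroup $\Z/e\Z$ in \eqref{eq:ext} is generated by $\Pic^1_{\cC/B}$. The assumptions hold for every $X$ embedded by $|A^{\otimes d}|$ with $A$ very ample and $d\geq4$.
\end{thm}

Thus the Brauer group of any smooth projective variety is a quotient of $\Sha(\cJ)$ by an explicit finite subgroup. Every torsor is a component of $\Pic_{\cC/B}$ if and only if $\Br(X)$ and $\Pic(X)[m]$ vanish. For $X=\PP^2$ we recover the theorem of \cite{HP} in the same range $d\geq4$. The bound in (a) is sharp: non-integral plane cubics have codimension $2$, and it is shown in \cite{HP} that an additional torsor of order two exists in this case. Finding that torsor is posed there as a problem, and we give its equations in Section~\ref{sec:cubics}.

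The hypotheses are weak enough to cover primitive polarizations of K3 surfaces. Huybrechts and Mattei \cite{HM2} proved that the twisted Picard varieties are exactly those torsors over the generic Jacobian which have a good hyperk\"ahler model. We show that being defined over $B$ is already enough.

\begin{thm}\label{thm:k3}
Let $(S,L)$ be a K3 surface with $\Pic(S)=\Z\cdot L$ and $L$ ample of degree at least $6$, or a general quartic surface. Every $\cJ$-torsor over $B=|L|_\sm$ is isomorphic to $\Pic^0_\alpha(\cC/B)$ for a unique $\alpha\in\Sha(S,L)$. In particular, it compactifies to a Lagrangian fibration of a projective hyperk\"ahler manifold.
\end{thm}

The same rigidity holds for the fibration of Laza, Sacc\`a and Voisin \cite{LSV}.

\begin{thm}\label{thm:fourfold}
Let $X$ be a very general cubic fourfold and $\cJ\to B=|\cO_X(1)|_\sm$ the family of intermediate Jacobians of its smooth hyperplane sections. Then
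\[
H^1_{\textup{\'et}}(B,\cJ)\simeq H^4(X,\Z)_\pr\otimes\Q/\Z\simeq(\Q/\Z)^{22}.
\]
Every torsor is biholomorphic over $B$ to the restriction of a Lagrangian fibration of a compact hyperk\"ahler manifold of OG10 type.
\end{thm}

All three results follow from a topological theorem. For $1\leq n<r$, let $\pi\colon\cY_B\to B$ now denote the family of smooth linear sections $Y\subset X$ of dimension $n$, and let $m$ again be the degree of the discriminant. For an abelian group $\Lambda$, put
\[
H^{n+1}(X,\Lambda)_\pr\coloneqq\ker\big(H^{n+1}(X,\Lambda)\to H^{n+1}(Y,\Lambda)\big).
\]

\begin{thm}\label{thm:top}
Let $n$ be odd, and assume one of the following:
\begin{enumerate}
\item[(1)] $n=1$ and $X$ satisfies \textup{(a)} and \textup{(b)};
\item[(2)] $n\geq3$ and $X$ is embedded by $|A^{\otimes d}|$ with $A$ very ample and $d\geq3$;
\item[(3)] $X\subset\PP^{n+2}$ is a general hypersurface of degree $d\geq3$, with $d\geq4$ if $n=1$.
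\end{enumerate}
Then, for every abelian group $\Lambda$,
\begin{equation}\label{eq:top}
H^1(B,R^n\pi_*\Lambda)\simeq H^{n+1}(X,\Lambda)_\pr\oplus H^n(X,\Lambda)[m].
\end{equation}
\end{thm}

For $\Lambda=\Q/\Z$, the local system $R^n\pi_*\Lambda$ contains the torsion points of the intermediate Jacobians, and equals them if $H^{n+1}(Y,\Z)$ is torsion free. Note that the bounds on $d$ do not grow with $n$.

The proof has two parts. In Section~\ref{sec:general} we compute the classes which extend over the nodal sections, by means of a Lefschetz theorem that needs no positivity. The obstruction to extending an arbitrary class is a residue, which is a monodromy invariant cohomology class on the smooth parts of the nodal sections. In Sections~\ref{sec:curves} and~\ref{sec:higher} we show that such an invariant comes from $X$, by restricting it to a pencil of sections with a fixed node. This is where a large base differs from a curve: the discriminant itself has enough monodromy to rule out logarithmic transformations. Sections~\ref{sec:torsors}--\ref{sec:hk} contain the applications to torsors.

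\begin{rmk}
We do not determine $\Sha(\cJ)$ in general when (a) or (b) fails, nor for K3 surfaces of degree two. Unlike the argument of \cite{HP}, ours does not involve $\Br(B)$, and we do not address the question raised there about this group for general Lagrangian fibrations.
\end{rmk}

\subsection{Related works.}
The closest result is that of \cite{HP}, from which we also take the idea of studying $B$ through the universal singular locus and the strata of $\Delta$ of small codimension. Ma proved that all torsors are Picard components for the universal Fermat curve \cite{Ma1} and for the universal curve over $\mathcal M_g$ \cite{Ma2}.

Twists over the \emph{whole} linear system were computed by Markman \cite{Mar} and Huybrechts--Mattei \cite{HM1,HM2} for K3 surfaces, and by Dutta--Mattei--Shinder \cite{DMS} for cubic fourfolds. The Leray argument in Lemma~\ref{lem:leray} is parallel to those in \cite{Mar,DMS}. Twisted Picard varieties of complete intersection curves were applied to the period--index problem in \cite{HM3}. Our residue sequence is a topological form of Ogg--Shafarevich theory; see \cite{DG} for elliptic threefolds.

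For hyperplane sections and $\Lambda=\Q$, Schnell \cite{Sch} proved that primitive cohomology injects into the left side of \eqref{eq:top}. He also records Clemens' observation that Nori's connectivity theorem \cite{Nor93} gives an isomorphism if $n\geq2$ and the degree is large. The latter argument uses Hodge theory and does not see torsion. For line bundles which are very positive compared with $n$, the $h$-principle of Aumonier--Das \cite{AD} should give another approach to \eqref{eq:top}. It does not apply to the linear systems of Theorem~\ref{thm:fourfold}, or to those of Theorem~\ref{thm:k3} in small degree.

\section{First cohomology of the complement of the discriminant}\label{sec:general}

In this section we prove \eqref{eq:top} under a condition on nodal sections, which will be verified afterwards.

Fix $1\leq n<r$ and put $c=r-n$. Let $G$ be the Grassmannian of linear subspaces $\Pi_t\subset\PP^N$ of codimension $c$, and put $M=\dim G$. Write $Y_t=X\cap\Pi_t$ and let $\pi\colon\cY\to G$ be the universal section. It is a Grassmann bundle over $X$, hence smooth of dimension $M+n$. Consider
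\[
\Sigma\coloneqq\{(x,t)\in\cY\mid \Pi_t\text{ is not transverse to }X\text{ at }x\}.
\]
This is a bundle of Schubert varieties over $X$, so it is irreducible, and its dimension is $M-1$. Its image is the discriminant $\Delta=G\setminus B$, which is therefore irreducible too.

Let $G^\circ\subset G$ be the open set where $Y_t$ has dimension $n$ and is either smooth or has one ordinary node as its only singularity. Put $\Delta^\circ=\Delta\cap G^\circ$ and $\cY^\circ=\pi^{-1}(G^\circ)$. Since $\cY$ is smooth, the family has the local form $\sum z_i^2=t_1$ at a node, so $\Delta^\circ$ is a smooth divisor in $G^\circ$ or empty. A general line in $G$ is a Lefschetz pencil on a general linear section of dimension $n+1$, so it lies in $G^\circ$. Hence $G\setminus G^\circ$ has codimension at least $2$. In particular $G^\circ$ is simply connected and $H^2(G^\circ,\Lambda)=\Lambda$.

We write $Y_t^\sm$ for the smooth locus of $Y_t$, and $\cH_\Lambda$ for the local system on $\Delta^\circ$ with stalks $H^n(Y_t^\sm,\Lambda)$.

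\begin{defn}
We say that $X$ satisfies $(\dagger_n)$ if the following hold.
\begin{enumerate}
\item[(i)] $\Delta$ is a divisor, and the vanishing cycle $\delta\in H_n(Y,\Z)$ of a node is \emph{unimodular}: some class in $H^n(Y,\Z)$ takes the value $1$ on it.
\item[(ii)] For every abelian group $\Lambda$, the restriction map $H^n(X,\Lambda)\to H^0(\Delta^\circ,\cH_\Lambda)$ is bijective.
\end{enumerate}
\end{defn}

As $\Delta$ is irreducible, all vanishing cycles are conjugate up to sign, so the choice of $\delta$ does not matter.

\begin{thm}\label{thm:general}
If $X$ satisfies $(\dagger_n)$, then \eqref{eq:top} holds for every abelian group $\Lambda$. The first summand is embedded by the Leray spectral sequence and consists of the classes which extend to $G^\circ$. The second is the image of $H^1(B,H^n(X,\Lambda))$.
\end{thm}

We need three lemmas, for which we assume only part (i) of $(\dagger_n)$.

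\begin{lem}\label{lem:conn}
The restriction map $H^k(X\times G^\circ,\Lambda)\to H^k(\cY^\circ,\Lambda)$ is bijective for $k\leq n+1$ and injective for $k=n+2$.
\end{lem}

\begin{proof}
We must show that $H^k(X\times G^\circ,\cY^\circ;\Lambda)=0$ for $k\leq n+2$. The integral homology of this pair is finitely generated, so we may assume that $\Lambda$ is a field. Let $q\colon U\coloneqq(X\times G)\setminus\cY\to G$ be the projection and put $\cK=Rq_!\Lambda$. There is an exact triangle
\begin{equation}\label{eq:triangle}
\cK\to R\Gamma(X,\Lambda)_G\to R\pi_*\Lambda\to\cK[1],
\end{equation}
and the relative cohomology in question is $H^k(G^\circ,\cK)$. With $Z=G\setminus G^\circ$, it suffices to prove
\[
H^k(G,\cK)=0\quad(k\leq n+2),\qquad H^k_Z(G,\cK)=0\quad(k\leq n+3).
\]

The fiber of $U\to X$ over $x$ consists of the subspaces $\Pi\not\ni x$. Sending $\Pi$ to its span with $x$ makes this fiber a bundle of affine spaces of dimension $N-c+1\geq n+1$. Hence $H^k(G,\cK)=H^k_c(U,\Lambda)$ vanishes for $k<2n+2$, which gives the first claim.

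Locally over $G$, the variety $U$ is a union of $c$ open subsets which are affine over $G$. Artin vanishing \cite[4.1.1]{BBD} and the Mayer--Vietoris sequence give $Rq_*\Lambda\in{}^pD^{\leq M+r+c-1}$. Since $U$ is smooth of dimension $M+r$, duality gives $\cK\in{}^pD^{\geq M+n+1}$. Therefore $H^k_{Z'}(G,\cK)=0$ for $k\leq n+3$ whenever $Z'\subset G$ is closed of codimension at least $3$.

The map $\Sigma\to\Delta$ is generically finite and $\Sigma$ is irreducible, so its infinite fibers lie over a set of codimension at least $3$ in $G$. We can thus choose $Z'\subset Z$ as above with the following properties: $Z\setminus Z'$ is empty or smooth of pure codimension $2$; the sections over it have dimension $n$ and isolated singularities; and for the inclusion $i$ of $Z\setminus Z'$ the complex $i^!\cK$ has locally constant cohomology. It remains to show that $i^!\cK$ lies in degrees $\geq n+4$. Its stalk at $z$ is $i_z^!\cK[2M-4]$, where $i_z$ is the inclusion of the point $z$. So we need $i_z^!\cK[2M]$ to lie in degrees $\geq n$.

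Apply $i_z^![2M]$ to \eqref{eq:triangle}. As $\cY$ is smooth, the second arrow induces
\[
H^k(X,\Lambda)\to H^{k+2M}_{Y_z}(\cY,\Lambda)=H_{2n-k}(Y_z,\Lambda),
\]
and we need this map to be bijective for $k\leq n-2$ and injective for $k=n-1$. For a nearby smooth section $Y$, it is the composite of restriction, Poincar\'e duality and specialization:
\[
H^k(X,\Lambda)\to H^k(Y,\Lambda)=H_{2n-k}(Y,\Lambda)\to H_{2n-k}(Y_z,\Lambda).
\]
The first map is bijective for $k\leq n-1$ by the Lefschetz theorem. The Milnor fibers of the isolated complete intersection singularities of $Y_z$ are bouquets of $n$-spheres \cite[Chapter~5]{Loo}. Hence specialization is bijective on $H_j$ for $j\geq n+2$ and injective for $j=n+1$, as required.
\end{proof}

Let $j\colon B\to G^\circ$ be the inclusion. We abbreviate
\[
R^q=(R^q\pi_*\Lambda)|_{G^\circ},\qquad V=R^n|_B,\qquad I=H^n(X,\Lambda).
\]

\begin{lem}\label{lem:PL}
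For $q<n$, the sheaf $R^q$ is constant with value $H^q(X,\Lambda)$, and $R^{n+1}$ is locally constant. Moreover $j_*V=R^n$ and $R^1j_*V\simeq\cH_\Lambda$. Under the last isomorphism, the map $I=R^1j_*I\to R^1j_*V$ of sheaves on $\Delta^\circ$ is restriction from $X$.
\end{lem}

\begin{proof}
Let $Y_0$ be a nodal section, $Y$ a nearby smooth section and $F\subset Y$ the Milnor fiber. We omit the coefficients $\Lambda$. Specialization is bijective on $H^q$ for $q<n$, and there is an exact sequence
\[
0\to H^n(Y_0)\to H^n(Y)\xrightarrow{a\mapsto a(\delta)}\Lambda\to H^{n+1}(Y_0)\to H^{n+1}(Y)\to0 .
\]
The local monodromy is $T(a)=a\pm a(\delta)\delta^\vee$, where $\delta^\vee$ is Poincar\'e dual to $\delta$. Since $\delta$ is unimodular, $a\mapsto a(\delta)$ is surjective and $\lambda\mapsto\lambda\delta^\vee$ is injective. Hence $R^{n+1}$ is locally constant, $\ker(T-1)=H^n(Y_0)$, and the stalk $\operatorname{coker}(T-1)$ of $R^1j_*V$ is $H^n(Y)/\Lambda\delta^\vee$.

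Now $Y\setminus F$ is homotopy equivalent to $Y_0^\sm$, and the sequence of the pair $(Y,Y\setminus F)$ reads
\[
H_n(F)\to H^n(Y)\to H^n(Y_0^\sm)\to H_{n-1}(F)\to H^{n+1}(Y).
\]
The last map is injective: its source vanishes if $n\geq2$, and it is the identity of $\Lambda$ if $n=1$. So restriction identifies $H^n(Y)/\Lambda\delta^\vee$ with $H^n(Y_0^\sm)$.
\end{proof}

\begin{lem}\label{lem:leray}
The Leray spectral sequence gives an isomorphism
\[
H^{n+1}(X,\Lambda)_\pr\simeq H^1(G^\circ,R^n),
\]
and the map $H^2(G^\circ,I)\to H^2(G^\circ,R^n)$ is injective.
\end{lem}

\begin{proof}
Write $\HH^k$ for hypercohomology on $G^\circ$. Put $K=R\pi_*\Lambda$ and $K_X=R\Gamma(X,\Lambda)_{G^\circ}$, and choose a splitting $K_X\simeq\bigoplus_qH^q(X,\Lambda)[-q]$. By Lemma~\ref{lem:PL} we have $\tau_{<n}K_X\simeq\tau_{<n}K$. By Lemma~\ref{lem:conn}, the map $\HH^k(\tau_{<n}K)\to\HH^k(K)$ is then injective for $k\leq n+2$. It follows that
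\[
H^1(G^\circ,R^n)=\HH^{n+1}(\tau_{\leq n}K)\big/\HH^{n+1}(\tau_{<n}K).
\]
The numerator is the kernel of $\HH^{n+1}(K)\to H^0(G^\circ,R^{n+1})\subset H^{n+1}(Y,\Lambda)$. Since $H^1(G^\circ,I)=0$, Lemma~\ref{lem:conn} gives
\[
\HH^{n+1}(K)=\HH^{n+1}(K_X)=H^{n+1}(X,\Lambda)\oplus\HH^{n+1}(\tau_{<n}K).
\]
This proves the first claim.

Suppose that $a\in H^2(G^\circ,I)\subset\HH^{n+2}(\tau_{\leq n}K_X)$ maps to zero in $H^2(G^\circ,R^n)$. Then $a$ has the same image in $\HH^{n+2}(K)$ as some $a'\in\HH^{n+2}(\tau_{<n}K_X)$. By Lemma~\ref{lem:conn} we have $a=a'$ in $\HH^{n+2}(K_X)$. As they lie in different summands, $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:PL}, the Leray spectral sequences of $j$ for $I$ and for $V$ give a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
&0\ar[r]&H^1(B,I)\ar[r]\ar[d]&I\ar[r,"m"]\ar[d]&H^2(G^\circ,I)=I\ar[d]\\
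0\ar[r]&H^1(G^\circ,R^n)\ar[r]&H^1(B,V)\ar[r,"\mathrm{res}"]&H^0(\Delta^\circ,\cH_\Lambda)\ar[r]&H^2(G^\circ,R^n).
\end{tikzcd}
\]
The middle vertical map is bijective by part (ii) of $(\dagger_n)$, and the right one is injective by Lemma~\ref{lem:leray}. Hence $H^1(B,I)=I[m]$ maps isomorphically onto the image of $\mathrm{res}$. Thus $H^1(B,V)=H^1(G^\circ,R^n)\oplus I[m]$, and Lemma~\ref{lem:leray} identifies the first summand.
\end{proof}

\section{Pencils with a fixed node and curve sections}\label{sec:curves}

We now verify $(\dagger_1)$ under the assumptions of Theorem~\ref{thm:main}. The first two lemmas hold for all $n$ and will be used again in Section~\ref{sec:higher}.

\begin{lem}\label{lem:reduce}
If a general linear section $X'\subset X$ of dimension $n+1$ satisfies $(\dagger_n)$, then so does $X$.
\end{lem}

\begin{proof}
The one-nodal hyperplane sections of $X'$ form a non-empty subset $\Delta'$ of $\Delta^\circ$, which gives (i). As $\Delta^\circ$ is connected, the second map in
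\[
H^n(X,\Lambda)\to H^0(\Delta^\circ,\cH_\Lambda)\to H^0(\Delta',\cH_\Lambda)=H^n(X',\Lambda)
\]
is injective. The composite is bijective by the Lefschetz theorem, which gives (ii).
\end{proof}

We may therefore assume $r=n+1$. For $x\in X$, let $\Sigma_x$ be the linear system of hyperplane sections singular at $x$; it is the fiber of $\Sigma\to X$. Let $\ell\subset\Sigma_x$ be a pencil which meets $\Delta^\circ$ and whose members all have isolated singularities. Put
\[
W\coloneqq\{(z,t)\in X\times\ell\mid z\in Y_t^\sm\}.
\]
The projection $f\colon W\to\ell$ is smooth. Let $P\subset X$ be the set of base points of $\ell$ at which every member is smooth. Then $P$ is smooth and $P\times\ell\subset W$. If $n=1$, then $W$ contains the complement of a finite subset of $X$ as a dense open subset, namely the graph of the rational map $X\dashrightarrow\ell$ away from its base points and critical points.

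\begin{lem}\label{lem:pencil}
Assume that
\begin{enumerate}
\item[(1)] $H^{n-1}(X,\Lambda)\to H^{n-1}(Y_t^\sm,\Lambda)$ is surjective for all $t\in\ell$;
\item[(2)] $H^{n-1}(X,\Lambda)\to H^{n-1}(P,\Lambda)$ is injective, or else $n=1$ and $L$ has degree one on some class in $H_2(X,\Z)$.
\end{enumerate}
Then every section of $\cH_\Lambda$ over $\ell\cap\Delta^\circ$ comes from $H^n(W,\Lambda)$.
\end{lem}

\begin{proof}
Choose a point $\infty\in\ell$, and put $\ell^\circ=(\ell\cap\Delta^\circ)\setminus\{\infty\}$ and $W^\circ=f^{-1}(\ell^\circ)$. The map $W^\circ\to\ell^\circ$ is a fiber bundle, and $\ell^\circ$ is homotopy equivalent to a graph. So the given section lifts to a class $a\in H^n(W^\circ,\Lambda)$. Consider the Gysin sequence
\[
H^n(W,\Lambda)\to H^n(W^\circ,\Lambda)\to\bigoplus_{s\in\ell\setminus\ell^\circ}H^{n-1}(Y_s^\sm,\Lambda)\to H^{n+1}(W,\Lambda).
\]
We may add to $a$ any class $f^*u\cup b$ with $u\in H^1(\ell^\circ,\Z)$ and $b\in H^{n-1}(X,\Lambda)$, since such a class vanishes on the fibers. Its residue at $s$ is $\operatorname{res}_s(u)\cdot b|_{Y_s^\sm}$, and the integers $\operatorname{res}_s(u)$ for $s\neq\infty$ can be prescribed arbitrarily. By (1), we can thus arrange that $a$ has a residue only at $\infty$, where it is the restriction of some $b\in H^{n-1}(X,\Lambda)$. It remains to show that $b=0$.

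The subvariety $P\times\ell$ is transverse to the fibers of $f$. By the K\"unneth formula, the residues of any class on $P\times\ell^\circ$ add up to zero. Hence $b|_P=0$, which settles the first case of (2).

In the second case $b\in\Lambda$, and the Gysin sequence gives $b\cdot[Y_\infty^\sm]=0$ in $H^2(W,\Lambda)$. Removing finitely many points from $X$ does not change $H^2$, so $b\cdot c_1(L)=0$ in $H^2(X,\Lambda)$. Evaluating on a class of degree one gives $b=0$.
\end{proof}

\begin{lem}\label{lem:integral}
Let $S\subset\PP^s$ be a smooth non-degenerate surface with $s\geq4$, whose non-integral hyperplane sections have codimension at least $3$. For general $x\in S$, all members of a general pencil in $\Sigma_x$ are integral.
\end{lem}

\begin{proof}
Otherwise there is an irreducible divisor $E\subset\Sigma$ which dominates $S$ and whose image $F\subset(\PP^s)^\vee$ consists of non-integral sections. We have $\dim E=s-2$ and $\dim F\leq s-3$. Since the fibers of $\Sigma\to\Delta$ have dimension at most one, $\dim F=s-3$ and the fibers of $E\to F$ are curves $\Gamma\subset S$.

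Let $(x_\epsilon,h_\epsilon)$ be an arc in $E$, where $h_\epsilon$ is a linear form. Differentiating $h_\epsilon(x_\epsilon)=0$, and using that $h_0|_S$ vanishes to second order at $x_0$, we get $\dot h_0(x_0)=0$. By generic smoothness, the projective tangent space to $F$ at a general point therefore consists of hyperplanes containing the corresponding curve $\Gamma$. This is a linear system of dimension $s-3\geq1$, and at most one of its members is integral.

The curves $\Gamma$ cover a dense subset of $S$, while a linear system has only finitely many fixed curves. So we obtain infinitely many such linear systems. The non-integral sections then have dimension at least $s-2$, a contradiction.
\end{proof}

We shall use the following result of Nori \cite[Lemma~1.5]{Nor83} twice.

\begin{lem}[Nori]\label{lem:nori}
Let $g\colon T\to T'$ be a morphism of smooth connected varieties with connected general fiber $F$. Suppose that, outside a subset of codimension $2$ in $T'$, every fiber contains a point at which $g$ is smooth. Then $\pi_1(F)\to\pi_1(T)\to\pi_1(T')\to1$ is exact.
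\end{lem}

\begin{prop}\label{prop:curves}
Assumptions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:main} imply $(\dagger_1)$. They hold if $X$ is embedded by $|A^{\otimes d}|$ with $A$ very ample and $d\geq4$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:reduce} it suffices to treat the surface $S\subset\PP^s$, where $s=N-r+2$. Since $S$ is not a plane, its dual variety is a divisor. A general nodal section is integral by (a). So the vanishing cycle is a non-separating simple closed curve, and is unimodular.

Take $x$ and $\ell\subset\Sigma_x$ general. By Lemma~\ref{lem:integral} every $Y_t^\sm$ with $t\in\ell$ is connected, which is hypothesis (1) of Lemma~\ref{lem:pencil}. If $s\geq5$, then $\Sigma_x$ has dimension at least $2$ and its general member is integral, so it defines a generically finite rational map. Two general members then meet transversally at some point. Thus $P\neq\emptyset$, which gives (2). If $s=4$, then (2) follows from (b), because $H_2(S,\Z)\to H_2(X,\Z)$ is surjective.

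As $W$ is smooth and contains the complement of a finite subset of $S$, we have $\pi_1(W)=\pi_1(S)$. So by Lemma~\ref{lem:pencil} every section of $\cH_\Lambda$ over $\Delta^\circ$ agrees with a class from $H^1(S,\Lambda)$ on $\ell\cap\Delta^\circ$, and hence everywhere. By Lemma~\ref{lem:nori} for $W\to\ell$, the map $\pi_1(Y_t^\sm)\to\pi_1(S)$ is surjective for general $t$. Thus $H^1(S,\Lambda)\to H^1(Y_t^\sm,\Lambda)$ is injective. This proves $(\dagger_1)$.

For the last claim, embed $S$ by $|A|$. By a theorem of Benoist \cite{Ben}, the hypersurfaces of degree $d$ which do not cut out an integral curve on $S$ have codimension at least $d-1\geq3$. The non-integral locus is closed, and we have just seen that it meets a linear subspace of $(\PP^s)^\vee$ in codimension at least $3$. Hence (a) holds. Finally $s+1\geq\binom{d+2}{2}$, which gives (b).
\end{proof}

\section{Sections of higher dimension and general hypersurfaces}\label{sec:higher}

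This section treats the remaining two cases of Theorem~\ref{thm:top}.

\begin{prop}\label{prop:higher}
Let $n\geq3$ be odd. If $X$ is embedded by $|A^{\otimes d}|$ with $A$ very ample and $d\geq3$, then $X$ satisfies $(\dagger_n)$.
\end{prop}

\begin{proof}
We only use that the linear system contains all forms of degree $d$ with respect to some projective embedding of $X$. This property passes to linear sections, so by Lemma~\ref{lem:reduce} we may assume $r=n+1$.

Fix $x\in X$. The system $\Sigma_x$ contains all products of two linear forms vanishing at $x$ with a form of degree $d-2$. It therefore embeds $\Bl_xX$, and it cuts out all quadrics on the exceptional divisor $E$. The dual varieties of $\Bl_xX$ and $E$ are distinct by reflexivity. So a general pencil $\ell\subset\Sigma_x$ is a Lefschetz pencil on both, with disjoint sets of critical values, and its critical points on $\Bl_xX$ lie off $E$. Each member of $\ell$ thus has one of the following sets of singularities:
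\begin{itemize}
\item a node at $x$, which is the general case;
\item a node at $x$ and a second node elsewhere;
\item an $A_2$-singularity at $x$, which occurs at the critical values on $E$.
\end{itemize}
In particular $\Delta$ is a divisor.

\smallskip
\emph{Step 1. Let $t\in\ell$, and let $F$ be the union of the Milnor fibers of $Y_t$ in a nearby smooth section $Y$. Then $H_n(F,\Z)\to H_n(Y,\Z)$ is split injective.}

Since $n$ is odd, the Milnor lattice of an $A_2$-singularity is unimodular, with a basis of two vanishing cycles. This proves the claim in the third case. That case does occur, so vanishing cycles are unimodular. This gives the first case, as well as part (i) of $(\dagger_n)$.

For the second case, consider the variety of triples $(Y_t,y,y')$ where $y\neq y'$ are singular points of $Y_t$. Forms of degree $d\geq3$ separate $1$-jets at any two points, so this variety is a projective bundle over the complement of the diagonal in $X\times X$, and is irreducible. The triples for which $Y_t$ has two nodes and no other singularity form a connected open subset, over which the family is equisingular. It suffices to prove the claim for one of them, and we may take it as close as we like to any given triple.

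Choose a linear projection $X\to\PP^{n+1}$ which is \'etale at two points $y,y'$ and sends them to $(1:0:\dots:0)$ and $(0:1:0:\dots:0)$. The pullback of
\[
(x_0+x_1)^{d-3}\Big(x_0x_1x_2+x_0\sum_{i=3}^{n+1}x_i^2+x_1\sum_{i=4}^{n+1}x_i^2+x_3^3\Big)
\]
has a node at $y$ and an $A_2$-singularity at $y'$. For a nearby two-nodal triple, one vanishing cycle $\delta$ lies in the Milnor ball at $y$, and the other, $\delta'$, is a vanishing cycle of the $A_2$-singularity. The Milnor fiber at $y'$ therefore contains a cycle $\gamma$ with $\gamma\cdot\delta'=1$ and $\gamma\cdot\delta=0$. As $\delta$ is unimodular, the claim follows.

\smallskip
\emph{Step 2. Lemma~\ref{lem:pencil} applies.} By Step~1, the last map in the exact sequence
\[
H^{n-1}(Y,\Lambda)\to H^{n-1}(Y\setminus F,\Lambda)\to H_n(F,\Lambda)\to H_n(Y,\Lambda)
\]
is injective. Since $Y\setminus F$ is homotopy equivalent to $Y_t^\sm$ and $H^{n-1}(Y,\Lambda)=H^{n-1}(X,\Lambda)$, hypothesis (1) holds.

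The system $\Sigma_x$ embeds $X\setminus\{x\}$, which has the same cohomology as $X$ in degrees $\leq2n$. For general $t$, the variety $Y_t^\sm$ is a general hyperplane section of $X\setminus\{x\}$, and $P$ is a general hyperplane section of $Y_t^\sm$. The Lefschetz theorem for smooth quasi-projective varieties \cite[Part~II, 5.1]{GM} gives
\begin{gather*}
H^n(X,\Lambda)\hookrightarrow H^n(Y_t^\sm,\Lambda),\qquad H^{n-1}(X,\Lambda)\hookrightarrow H^{n-1}(P,\Lambda),\\
H^{n-2}(X,\Lambda)\simeq H^{n-2}(P,\Lambda).
\end{gather*}
The first statement is the injectivity in part (ii) of $(\dagger_n)$, and the second is hypothesis (2).

\smallskip
\emph{Step 3. Conclusion.} The variety $W$ is the complement of finitely many points in $\Bl_P(X\setminus\{x\})$. Let $D=P\times\ell$ be the exceptional divisor. By the blow-up formula and the third statement above, every class in $H^n(W,\Lambda)$ has the form $a+[D]\cup b$ with $a$ and $b$ coming from $X$. Its restriction to $Y_t^\sm$ is that of $a+c_1(L)\cup b$. By Lemma~\ref{lem:pencil}, every section of $\cH_\Lambda$ over $\Delta^\circ$ therefore comes from $X$.
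\end{proof}

For a hypersurface with its given embedding, $\Sigma_x$ is a single point and contains no pencil. We make up for this by letting the hypersurface vary.

\begin{prop}\label{prop:hyp}
Let $n$ be odd. A general hypersurface $X\subset\PP^{n+2}$ of degree $d\geq3$, with $d\geq4$ if $n=1$, satisfies $(\dagger_n)$.
\end{prop}

\begin{proof}
By Propositions~\ref{prop:curves} and~\ref{prop:higher}, the $d$-th Veronese embedding of $\PP^{n+1}$ satisfies $(\dagger_n)$. The dual variety of $X$ is a divisor, and a nodal section of $X$ is a nodal hypersurface of degree $d$ in $\PP^{n+1}$. This gives (i). Since $H^n(X,\Lambda)=0$, it remains to show that $\cH_\Lambda$ has no non-zero section over $\Delta^\circ$.

Let $\mathbb A$ be the affine space of forms of degree $d$ on $\PP^{n+2}$. Let $T\subset\mathbb A\times(\PP^{n+2})^\vee$ be the set of pairs $(g,H)$ such that $g|_H$ defines a one-nodal hypersurface. It is smooth and irreducible of codimension one, and $\cH_\Lambda$ is defined on all of $T$. By fixing $H$ and using $(\dagger_n)$ for $\PP^{n+1}$, we see that $H^0(T,\cH_\Lambda)=0$. A general fiber of $T\to\mathbb A$ is the connected variety $\Delta^\circ$. So it suffices to show that $\pi_1(\Delta^\circ)\to\pi_1(T)$ is surjective, and for this we check the hypothesis of Lemma~\ref{lem:nori}.

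Outside a subset of codimension $2$ in $\mathbb A$, the hypersurface $X_g$ is smooth or one-nodal. Its class is then $d(d-1)^{n+1}$ or $d(d-1)^{n+1}-2$. This is positive, so the dual variety is a hypersurface. By reflexivity it is not a hyperplane, and a general tangent hyperplane $H$ has exactly one point of contact, which is non-degenerate. In particular $H$ misses the singular point of $X_g$, if there is one, and $(g,H)\in T$. The universal hyperplane section of $X_g$ is smooth along $X_g\cap H$. Hence the fiber of $T\to\mathbb A$ over $g$ is a smooth divisor at $H$, and $T\to\mathbb A$ is smooth at $(g,H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Combine Theorem~\ref{thm:general} with Propositions~\ref{prop:curves}, \ref{prop:higher} and~\ref{prop:hyp}.
\end{proof}

\section{Torsors over the Jacobian of curve sections}\label{sec:torsors}

We return to $n=1$. In view of Proposition~\ref{prop:curves}, Theorem~\ref{thm:main} is a consequence of the following.

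\begin{thm}\label{thm:torsors}
If $X$ satisfies $(\dagger_1)$, then $\Sha(\cJ)\simeq\Sha(X,L)\oplus\Pic(X)[m]$, and the subgroup $\Z/e\Z\subset\Sha(X,L)$ is generated by $\Pic^1_{\cC/B}$.
\end{thm}

We first spell out \eqref{eq:ext}. The Kummer sequence gives
\[
0\to\NS(X)\otimes\Q/\Z\to H^2(X,\Q/\Z)\to\Br(X)\to0 .
\]
Write $\NS(X)=\NS(X)_\pr\oplus\Z D_0$ with $D_0$ of degree $e$. Restriction to a curve maps $D_0\otimes\Q/\Z$ onto $\Q/\Z$, with kernel $\Z/e\Z$. Hence $H^2(X,\Q/\Z)_\pr$ surjects onto $\Br(X)$ with kernel $Q\oplus\Z/e\Z$, where
\[
Q\coloneqq\NS(X)_\pr\otimes\Q/\Z\simeq(\Q/\Z)^{\rho-1}
\]
and $\rho$ is the Picard number of $X$.

\begin{lem}\label{lem:kummer}
There is an exact sequence
\[
0\to\cJ(B)\otimes\Q/\Z\to H^1(B,R^1\pi_*\Q/\Z)\xrightarrow{\psi}\Sha(\cJ)\to0,
\]
and the group $\cJ(B)\otimes\Q/\Z$ is a quotient of $Q$.
\end{lem}

\begin{proof}
Let $\eta$ be the generic point of $B$. Rational sections of an abelian scheme over a smooth variety are regular, so $\cJ=\eta_*\cJ_\eta$ as \'etale sheaves. Thus $\Sha(\cJ)$ injects into $H^1(\eta,\cJ_\eta)$ and is torsion. The exact sequence is the limit of the Kummer sequences for $\cJ[k]=R^1\pi_*\mu_k$, combined with the comparison of \'etale and singular cohomology.

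The obstruction to representing a section of $\cJ$ by a line bundle on $\cC_\eta$ lies in the torsion group $\Br(\eta)$. A line bundle on $\cC_\eta$ extends to the Grassmann bundle $\cY$ over $X$, whose Picard group is $\Pic(X)\oplus\Pic(G)$. Hence the map from the degree zero part of $\Pic(X)$ to $\cJ(B)$ has torsion cokernel, and becomes surjective after tensoring with $\Q/\Z$. Since $\Pic^0(X)$ is divisible, its source then becomes $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsors}]
We have $H^1(X,\Q/\Z)[m]=\Pic(X)[m]$, so Theorem~\ref{thm:general} gives
\[
H^1(B,R^1\pi_*\Q/\Z)=H^2(X,\Q/\Z)_\pr\oplus\Pic(X)[m].
\]
We claim that $\ker\psi=Q$. The Leray spectral sequence is functorial for the inclusions $\mu_k\subset\mathbb G_m$, so the composite
\[
H^2(X,\Q/\Z)_\pr\xrightarrow{\psi}\Sha(\cJ)\to H^1_{\text{\'et}}(B,\Pic_{\cC/B})
\]
factors through $\Br(X)$. By the sequence $0\to\cJ\to\Pic_{\cC/B}\to\Z\to0$, the kernel of the second map is generated by $[\Pic^1_{\cC/B}]$. This class is killed by $e$, since $D_0$ gives a section of $\Pic^e_{\cC/B}$. Thus $\psi$ maps $Q\oplus\Z/e\Z$ into a cyclic group of order dividing $e$. As $Q$ is divisible, $Q\subset\ker\psi$.

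By Lemma~\ref{lem:kummer}, $\ker\psi$ is a quotient of $(\Q/\Z)^{\rho-1}$. For every $k$ it therefore has at most $k^{\rho-1}$ elements killed by $k$, and its subgroup $Q$ already has that many. This proves the claim and the stated isomorphism. Finally, $\Z/e\Z$ injects into the group generated by $[\Pic^1_{\cC/B}]$, so the two coincide.
\end{proof}

\begin{rmk}
The classes in $\Sha(X,L)$ come from $H^1(G^\circ,R^1\pi_*\Q/\Z)$. If $\Pic(X)[m]=0$, for instance if $X$ is simply connected, it follows that every torsor over $B$ extends to a torsor over $G^\circ$ under the generalized Jacobian.
\end{rmk}

\section{The exceptional torsor for plane cubics}\label{sec:cubics}

For plane cubics $\Sha(X,L)=\Z/3\Z$, whereas $\Sha(\cJ)\simeq\Z/6\Z$ by \cite{HP}. We construct the element of order two by classical $2$-descent.

The Jacobian of the universal cubic has an equation $y^2=p(x)=x^3+a_4x+a_6$, where $a_4$ and $a_6$ are invariants of degrees $4$ and $6$; see \cite{ART}. The discriminant $D=-4a_4^3-27a_6^2$ is a reduced equation of $\Delta\subset\PP^9$. Let $T\to B$ be the \'etale triple cover defined by $p$, and $\theta\in H^0(T,\cO(2))$ the tautological root. The cover is connected, as one sees on the family of Weierstrass cubics.

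\begin{prop}
The element of order two in $\Sha(\cJ)$ is the torsor whose generic fiber is the intersection of two quadrics
\[
\Tr(z^2)=0,\qquad w^2=D\cdot\Tr(\theta z^2)
\]
in $\PP^3$. Here $z$ ranges over the cubic extension $\mathbb C(T)$ of $\mathbb C(B)$, the scalar $w$ is the fourth coordinate, and $\cO(1)$ is trivialized at the generic point.
\end{prop}

\begin{proof}
The sheaf $\cJ[2]$ is the kernel of the norm map on the direct image of $\mu_2$ from $T$. The norm map is split because the degree is odd. Hence $H^1(B,\cJ[2])$ is the kernel of the norm $H^1(T,\mu_2)\to H^1(B,\mu_2)$.

The nowhere vanishing section $u=-D\,p'(\theta)$ of $\cO_T(8)^{\otimes2}$ defines a class in $H^1(T,\mu_2)$. The norm of $p'(\theta)$ is $-D$, so the norm of $u$ is the square $D^4$. Thus $[u]\in H^1(B,\cJ[2])$. At a general point of $\Delta$, the polynomial $p$ has a simple root. Along the corresponding branch of $T$, the section $p'(\theta)$ is a unit and $u$ has a simple zero. Hence $[u]\neq0$.

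The proof of Lemma~\ref{lem:kummer} shows that $\cJ(B)$ is torsion, and it has no $2$-torsion because $T$ is connected. So $\cJ(B)/2=0$, and $[u]$ has order two in $\Sha(\cJ)$. The $2$-covering attached to $u$ is given by $x-\theta=uz^2$. Now $\Tr(\theta^i/p'(\theta))$ equals $0,0,1$ for $i=0,1,2$. Eliminating $x$ therefore gives $\Tr(uz^2/p'(\theta))=0$ and $\Tr(\theta uz^2/p'(\theta))=-1$. Homogenizing yields the stated equations.
\end{proof}

\section{K3 surfaces and cubic fourfolds}\label{sec:hk}

It remains to compare our groups with the known families of hyperk\"ahler twists.

\begin{proof}[Proof of Theorem~\ref{thm:k3}]
Suppose first that $\Pic(S)=\Z\cdot L$ and $L^2\geq6$. Then $L$ is very ample \cite{SD} and embeds $S$ in $\PP^N$ with $N\geq4$. All members of $|L|$ are integral and $c_1(L)$ is primitive, so Proposition~\ref{prop:curves} gives $(\dagger_1)$. For a general quartic we use Proposition~\ref{prop:hyp} instead. Since $\Pic(S)$ is torsion free, Theorem~\ref{thm:torsors} gives $\Sha(\cJ)\simeq\Sha(S,L)$.

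By \cite[Theorem~1.1]{HM1}, the assignment $\alpha\mapsto\Pic^0_\alpha(\cC/B)$ is a homomorphism $\Sha(S,L)\to\Sha(\cJ)$. By \cite[Theorem~1.1]{HM2} it is injective, and each of these torsors is compactified by a Lagrangian fibration of a projective hyperk\"ahler manifold. Source and target are torsion groups which, for every $k$, have the same finite number of elements killed by $k$. Hence the homomorphism is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourfold}]
Here $\cJ$ is an abelian scheme with torsion subsheaf $R^3\pi_*\Q/\Z$. By a theorem of Sacc\`a \cite{Sac}, its group of sections is isomorphic to the group of primitive integral Hodge classes in $H^4(X,\Z)$, which vanishes for very general $X$. The Kummer sequence, as in Lemma~\ref{lem:kummer}, and Theorem~\ref{thm:top} give
\[
H^1_{\text{\'et}}(B,\cJ)\simeq H^1(B,R^3\pi_*\Q/\Z)\simeq H^4(X,\Q/\Z)_\pr .
\]
The lattice $H^4(X,\Z)$ is unimodular of rank $23$ and $c_1(L)^2$ is primitive in it. So the last group is $H^4(X,\Z)_\pr\otimes\Q/\Z\simeq(\Q/\Z)^{22}$.

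Let $\overline{\cJ}\to G=(\PP^5)^\vee$ be the compactification of OG10 type from \cite{LSV}. We use the following results of \cite{DMS}, which apply because $X$ contains no plane and no cubic scroll. The sheaf $R^4\pi_*\Z$ is constant on $G$. The analytic sheaf $\mathcal A$ of translations of $\overline{\cJ}$ is the quotient of a vector bundle by $R^3\pi_*\Z$, and it extends $\cJ$. The group $H^1(G,\mathcal A)$ of twists is connected, being a quotient of $H^{1,3}(X)\simeq\mathbb C$. All twists are therefore deformations of $\overline{\cJ}$, and they are K\"ahler by \cite[Theorem~A]{Aba}. So they are hyperk\"ahler manifolds of OG10 type with a Lagrangian fibration over $G$.

Now consider the torsor attached to $\gamma\otimes\frac1k$, where $\gamma\in H^4(X,\Z)_\pr$. Since $R^4\pi_*\Z$ is constant, $\gamma$ has a Leray class in $H^1(G,R^3\pi_*\Z)$. Division by $k$ defines a map $R^3\pi_*\Z\to\mathcal A$, which sends this class to an element of $H^1(G,\mathcal A)$. By construction, the corresponding twist of $\overline{\cJ}$ restricts over $B$ to the given torsor.
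\end{proof}

\end{document}
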